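\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{result}{Result}

\begin{document}

\title{Exact and Stable Modified Friedmann Equations from Nonminimally Coupled Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which modified Friedmann equations $H^2=h(\rho)/6\kappa$ follow exactly from the metric theory $\kappa f_1(R)+f_2(R)\cL$, and which do so without instabilities. For $\cL=-\rho$ and a monotonic scalar curvature, all the actions are given in closed form. If the expansion is future null complete, one of them is free of ghosts, of gradient and Dolgov-Kawasaki instabilities and of superluminal sound if and only if a linear equation built from $h$ has two independent positive solutions. Every $h$ with $h'>0$ passes this test, and every bounce fails it. Across a turning point of the curvature, the actions form a three-dimensional space. For dust, this fixes an analytic action for the braneworld equation that extends stably, but not causally, to all densities. The equation of Loop Quantum Cosmology always requires a ghost.
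\end{abstract}

\maketitle

\section{Introduction}

In General Relativity (GR), the matter Lagrangian density $\cL$ does not couple directly to the curvature. A much studied alternative multiplies it by a function of the scalar curvature $R$ \cite{model}. Such a nonminimal coupling (NMC) can drive an accelerated expansion \cite{DE}, and it makes the dynamics depend on the Lagrangian chosen for a perfect fluid \cite{Lagrangian}.

Bertolami and P\'aramos \cite{BP} asked which actions of this type produce a prescribed Friedmann equation $H^2\propto h(\rho)$. They answered in two regimes: to first order around GR, extending Ref.~\cite{Sotiriou}, and in a ``relaxed'' regime where the effective squared Planck mass $\Phi$ is constant. Neither regime gives an acceptable action for radiation. For dust, their exact solution for the braneworld equation $h=\rho(1+\rho/\rho_c)$ ends at a branch point at $\rho=\rho_c/4$, before the quadratic term dominates.

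Olmo and Rubiera-Garcia \cite{ORG} objected that a constant $\Phi$ is an {\it ad hoc} restriction and may be unstable. They moved to the Palatini formalism, where they used $\Phi(\rho)$ as a free function. In the metric theory, exact $\Lambda$CDM solutions have been found by fixing one of the two functions in the action \cite{OB}. Stability conditions are known for a given action \cite{Faraoni,Sequeira,TK}. In minimally coupled $f(R)$ gravity, reconstruction is standard and viability is examined for each history \cite{SHS,HeWang,CP}; a turning point of $R$ generally obstructs it \cite{CHL}. To our knowledge, no criterion is available that tells from $h$ whether a well behaved NMC action exists.

This work supplies such a criterion. We first solve the inverse problem in the metric theory with neither restriction of Ref.~\cite{BP}, borrowing from Ref.~\cite{ORG} the idea of leaving $\Phi$ free (Result~\ref{r1}). For a monotonic curvature, we then prove a necessary and sufficient condition for some action to be stable and causal along the whole history (Result~\ref{r2}), and construct such actions with a GR limit (Result~\ref{r3}). Finally, we show that a NMC can cross a turning point of $R$ (Result~\ref{r4}), and apply the theory to both signs of the quadratic Friedmann equation (Results~\ref{r5} and \ref{r6}).

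Sections II and III present the model and its cosmological equations. Sections IV to VII contain the general results, and sections VIII and IX the applications. Conclusions are drawn in section X.

\section{The model}

The action is \cite{model}
\begin{equation}\label{action}
S=\int\left[\kappa f_1(R)+f_2(R)\cL\right]\sqrt{-g}\,d^4x ,
\end{equation}
with $\kappa=1/16\pi G$ and smooth functions $f_i$. Writing $F_i=df_i/dR$, define
\begin{equation}\label{Phi}
\Phi=F_1+\frac{F_2\cL}{\kappa},\qquad
M=\frac{dF_1}{dR}+\frac{\cL}{\kappa}\frac{dF_2}{dR}.
\end{equation}
The field equations are
\begin{equation}\label{field}
\begin{split}
\Phi G_{\mu\nu}={}&\frac{f_2}{2\kappa}T_{\mu\nu}
+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\Phi\\
&+\tfrac12 g_{\mu\nu}(f_1-\Phi R).
\end{split}
\end{equation}

Matter is a barotropic perfect fluid. Its pressure $p(\rho)$ is smooth for $\rho>0$, vanishes as $\rho\to0$, and obeys $0\le c_0^2<1$, where $c_0^2=dp/d\rho$. We write $\mu=\rho+p$, so that $\rho\le\mu\le2\rho$. The ratio $\omega=p/\rho$ need not be constant. Unless stated otherwise, $\cL=-\rho(n)$, where $n$ is the density of a conserved particle current \cite{Brown,Lagrangian}.

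\subsection{Stability conditions}

The propagating modes are identified in the Einstein frame, as was done for a scalar field in Ref.~\cite{TK}. The Lagrangian in Eq.~(\ref{action}) is equivalent to
\[
\kappa f_1(\chi)-f_2(\chi)\rho+\kappa\Phi(R-\chi).
\]
Varying $\chi$ gives $\Phi=F_1(\chi)-F_2(\chi)\rho/\kappa$, which determines $\chi(\Phi,n)$ where $M\neq0$. The Lagrangian then reads $\kappa\Phi R-U(\Phi,n)$, with $U=\kappa\Phi\chi-\kappa f_1+f_2\rho$. Since $\partial\chi/\partial n=F_2\rho_n/\kappa M$,
\begin{equation}
U_n=f_2\rho_n,\qquad U_{nn}=f_2\rho_{nn}+\frac{F_2^2\rho_n^2}{\kappa M}.
\end{equation}

The graviton has positive kinetic energy if $\Phi>0$. In terms of $\tilde g_{\mu\nu}=\Phi g_{\mu\nu}$ and $\tilde n=\Phi^{-3/2}n$, the Lagrangian becomes
\[
\kappa\tilde R-\tfrac32\kappa(\tilde\nabla\ln\Phi)^2-\Phi^{-2}U(\Phi,\Phi^{3/2}\tilde n).
\]
This is GR with a canonical scalar and a fluid, whose interaction contains no derivative of the scalar. At short wavelengths the scalar and the graviton are therefore luminal. The inertia of the fluid is its enthalpy density $f_2\mu/\Phi^2$, and its sound speed is given by
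\begin{equation}\label{cs}
c_s^2=\frac{nU_{nn}}{U_n}=c_0^2+\frac{\mu F_2^2}{\kappa f_2M}.
\end{equation}
Finally, $U_{\Phi\Phi}=\kappa/M$. A positive $M$ is the criterion for avoiding the Dolgov-Kawasaki instability \cite{DK,Faraoni,Sequeira}.

Along a given solution, we shall call an action
\begin{itemize}
\item {\it ghost-free}, if $\Phi>0$ and $f_2>0$;
\item {\it stable}, if in addition $M>0$, so that $c_s^2\ge0$;
\item {\it healthy}, if in addition $c_s^2\le1$.
\end{itemize}
These words are used only in this sense. GR itself has $M=0$ and no scalar, and lies on the boundary of the healthy class.

\section{Cosmology}

Take a spatially flat Friedmann-Robertson-Walker metric with scale factor $a$, so that $H=\dot a/a$ and $R=6(\dot H+2H^2)$. Let $\varphi$ and $f$ be the values of $f_1$ and $f_2$ along the solution. The two independent components of Eq.~(\ref{field}) are
\begin{align}
\kappa\varphi&=f\rho+\kappa\left[(R-6H^2)\Phi-6H\dot\Phi\right],\label{fried}\\
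E&\equiv\ddot\Phi-H\dot\Phi+2\dot H\Phi+\frac{\mu f}{2\kappa}=0.\label{ray}
\end{align}
The fluid obeys
\begin{equation}\label{cons}
f(\dot\rho+3H\mu)=-(\rho+\cL)\dot f .
\end{equation}
Differentiating Eq.~(\ref{fried}) and using Eq.~(\ref{cons}) gives the identity
\begin{equation}\label{identity}
\kappa\dot\varphi+\cL\dot f-\kappa\Phi\dot R=-6\kappa HE .
\end{equation}
It holds for any functions obeying these two equations, whether or not they come from an action.

An action {\it realises} $h$ on a range of densities if it has a solution that covers this range with
\begin{equation}\label{target}
6\kappa H^2=h(\rho).
\end{equation}
For $\cL=-\rho$, particle conservation gives $\dot\rho=-3H\mu$. With primes denoting $d/d\rho$, one then has
\begin{equation}\label{R}
\dot H=-\frac{\mu h'}{4\kappa},\qquad \kappa R=2h-\tfrac32\mu h' .
\end{equation}
Thus $h$ fixes both $a(t)$ and $R(\rho)$, whatever the action.

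It is useful to introduce the affine parameter of light rays, $d\sigma=a\,dt$. Equation~(\ref{ray}) becomes
\begin{equation}\label{schr}
\cA\Phi\equiv-\Phi_{\sigma\sigma}+q\Phi=\frac{\mu f}{2\kappa a^2},
\end{equation}
where
\begin{equation}\label{q}
q=-\frac{2\dot H}{a^2}=-\frac{2a_{\sigma\sigma}}{a}=\frac{\mu h'}{2\kappa a^2}.
\end{equation}

\section{General solution}

Consider an interval of densities on which $h$ is smooth and positive and $R'\ne0$. In scalar-tensor and $f(R)$ reconstruction, Eq.~(\ref{ray}) is used to find a kinetic term \cite{BEPS} or is integrated for $\Phi$ \cite{HeWang,CP}. Here it can be solved algebraically for $f$. Using $\dot\Phi=-3H\mu\Phi'$, Eqs.~(\ref{fried}) and (\ref{ray}) read
\begin{align}
f&=\cD\Phi\equiv h'\Phi-\left(h+\tfrac32\mu h'\right)\Phi'-3h(\mu\Phi')',\label{f2}\\
\kappa\varphi&=f\rho+\left(h-\tfrac32\mu h'\right)\Phi+3h\mu\Phi'.\label{f1}
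\end{align}
Every realisation must obey these relations.

Conversely, choose any smooth $\Phi(\rho)$ and define $f$ and $\varphi$ by them. Since $R'\neq0$, this defines smooth functions $f_2(R)$ and $f_1(R)$. As $E=0$, Eq.~(\ref{identity}) gives $F_1+F_2\cL/\kappa=\Phi$. The chosen function is therefore the one defined in Eq.~(\ref{Phi}), and all the field equations hold.

\begin{result}\label{r1}
On an interval where $h>0$ and $R'\neq0$, Eqs.~(\ref{R}), (\ref{f2}) and (\ref{f1}) give a one-to-one correspondence between smooth functions $\Phi(\rho)$ and the pairs $(f_1,f_2)$, on the corresponding range of $R$, that realise $h$.
\end{result}

The relaxed regime of Ref.~\cite{BP} is the choice $\Phi=1$, for which $f=h'$. Its perturbative regime is the linearisation of Eq.~(\ref{f1}) around GR.

The same argument covers $\cL=p$. Now Eq.~(\ref{cons}) gives $\dot\rho=-3H\mu f/(f+\mu f')$, so that
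\[
\kappa R=2h-\frac32\,\frac{\mu h'f}{f+\mu f'} .
\]
Choose any $f(\rho)$ for which $f$, $f+\mu f'$ and $R'$ do not vanish. Take any solution $\Phi$ of the linear Eq.~(\ref{ray}), and read $\varphi$ from Eq.~(\ref{fried}). By Eq.~(\ref{identity}) this is a realisation, and every realisation for which those three quantities do not vanish arises in this way.

Returning to $\cL=-\rho$, the stability conditions can be written without inverting $R(\rho)$. From $\Phi'=MR'-F_2/\kappa$ and $F_2=f'/R'$,
\begin{equation}\label{W}
W\equiv\kappa\Phi'R'+f'=\kappa MR'^2,\qquad
c_s^2=c_0^2+\frac{\mu f'^2}{fW}.
\end{equation}

\section{Existence of a healthy action}

This section decides when one of these actions is healthy along the entire history.

Let $h$ be smooth and positive on $(0,\rho_m)$. Either $\rho_m=\infty$, and $a$ takes all positive values, or $h$ is smooth at $\rho_m$ and vanishes there. In the second case the Universe bounces if $h'(\rho_m)<0$, and the history then includes the contracting phase. If $h'(\rho_m)=0$, it is asymptotically static in the past.

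We assume that $R'\neq0$ on $(0,\rho_m)$. We also assume that the expansion is future null complete, {\it i.e.} $\sigma=\int da/H\to\infty$; this is automatic if $h$ is bounded as $\rho\to0$. The condition to be examined is:
\begin{quote}
(P) The equation $\cA z=0$, that is $\ddot z-H\dot z+2\dot Hz=0$, has two linearly independent solutions that are positive along the entire history.
\end{quote}

We use a classical fact \cite{Hartman}: if $Q>0$ on an open interval, then $z_{\tau\tau}=Qz$ has a positive solution with $z_\tau>0$ and a positive solution with $z_\tau<0$. They are limits of solutions that equal $1$ at a fixed point and vanish at a point tending to the left or right end of the interval.

\subsection{Necessity}

Suppose that a ghost-free action exists. Then $\Phi>0$, and $\cA\Phi>0$ by Eq.~(\ref{schr}). Setting $z=\Phi\zeta$ and $d\tau=d\sigma/\Phi^2$ turns $\cA z=0$ into
\[
\zeta_{\tau\tau}=\Phi^3(\cA\Phi)\,\zeta .
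\]
The coefficient is positive, so (P) holds.

Next, (P) fails if $\rho_m<\infty$. In that case $\sigma$ covers the whole real line. If $z>0$ and $\cA z=0$, Eq.~(\ref{q}) shows that $Y=(a^2z)^{1/3}$ obeys
\begin{equation}\label{Y}
\frac{Y_{\sigma\sigma}}{Y}=-\frac29\left(\frac{z_\sigma}{z}-\frac{a_\sigma}{a}\right)^2\le0 .
\end{equation}
A positive concave function on the real line is constant. Hence $z\propto a^{-2}$, and there cannot be two independent positive solutions.

This last step is a weighted focusing argument of the kind used in Ref.~\cite{Case}. Related obstructions to nonsingular cosmologies are known in $f(R)$ \cite{Paul,AS} and Horndeski theories \cite{LMR,Kobayashi}. Here no assumption on the asymptotic behaviour of $\Phi$ is needed.

\subsection{Sufficiency}

Let $\rho_m=\infty$. The sign of $q$ is controlled by
\begin{equation}
\frac{d}{dt}\left(a^4\dot H\right)=\tfrac16a^4\dot R .
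\end{equation}
If $R'>0$, then $a^4\dot H$ decreases with time. Were $\dot H\ge0$ at some instant, one would have $dH^2/d\ln a\ge c\,a^{-4}$ for all small $a$, with $c>0$. This would make $H^2$ negative as $a\to0$. Hence $q>0$ everywhere. If $R'<0$, then $a^4\dot H$ increases, and $q$ changes sign at most once. There are thus three cases:
\begin{itemize}
\item[(A)] $R'>0$, and $q>0$ everywhere;
\item[(B)] $R'<0$, and $q>0$ everywhere;
\item[(C)] $R'<0$, with $q<0$ for $\sigma>\sigma_1$ and $q>0$ on the (possibly empty) range $\sigma<\sigma_1$.
\end{itemize}

{\it Step 1: a monotonic solution.} We find positive solutions $u,v$ of $\cA z=0$ with $v_\sigma>0$ and $v_\sigma u-vu_\sigma=1$. In cases (A) and (B), take the decreasing and increasing solutions described above. In particular, (P) always holds in these cases.

In case (C), assume (P) and label the two solutions so that $v/u$ increases. On $(\sigma_1,\infty)$ a positive solution is strictly concave, so it has positive slope for $\sigma\ge\sigma_1$. If the range $\sigma<\sigma_1$ is not empty, let $z$ be a positive solution with $z_\sigma>0$ there, continued to all $\sigma$. The ratio $z/v$ is monotonic, since the Wronskian is constant. If it decreases, then $v=z\cdot(v/z)$ has positive slope for $\sigma<\sigma_1$ as well. Otherwise $z$ is positive everywhere and $z/u$ increases, and we replace $v$ by $z$. A rescaling then normalises the Wronskian.

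Set $\Phi_0=u$ in case (A) and $\Phi_0=v$ in the other cases. Then
\begin{equation}
\Phi_0>0,\qquad \cA\Phi_0=0,\qquad \Phi_0'R'>0 .
\end{equation}

{\it Step 2: localised sources.} Choose smooth functions $b_j$, $j\ge1$, whose supports are compact and locally finite, with $\sum_jb_j^2>0$ everywhere. Define
\[
\Phi_j(\sigma)=\int v(\sigma_<)\,u(\sigma_>)\left.\frac{\mu b_j^2}{2\kappa a^2}\right|_{s}ds ,
\]
where $\sigma_<$ and $\sigma_>$ are the smaller and the larger of $\sigma$ and $s$. Then $\Phi_j\ge0$ solves Eq.~(\ref{schr}) with $f=b_j^2$. It is a nonnegative multiple of $v$ to the left of the support, and of $u$ to the right.

The ratio $\Phi_j'/\Phi_0'$ is bounded below. Indeed, in cases (A) and (B) both $u$ and $v$ are convex, so $|v_\sigma/u_\sigma|$ increases with $\sigma$. It is therefore bounded to the left, and its inverse is bounded to the right. In case (C), $u_\sigma/v_\sigma>0$ for $\sigma>\sigma_1$. Since $b_j$ has compact support, there are constants $C_j>0$ such that, everywhere,
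\begin{equation}\label{Cj}
\kappa\Phi_j'R'+(b_j^2)'-\frac{4\mu\, b_j'^2}{1-c_0^2}\ge-C_j\kappa\Phi_0'R' .
\end{equation}

{\it Step 3: summation.} Choose $\delta_j>0$ so small that $\sum\delta_jC_j<1$ and that $\sum\delta_j\Phi_j$ converges, with all its derivatives, on compact sets. Then
\[
\Phi=\Phi_0+\sum_j\delta_j\Phi_j,\qquad f=\sum_j\delta_jb_j^2
\]
are smooth and positive, and solve Eq.~(\ref{schr}). The Cauchy-Schwarz inequality gives $f'^2/f\le4\sum\delta_jb_j'^2$. Summing Eq.~(\ref{Cj}) therefore yields
\[
W-\frac{\mu f'^2}{(1-c_0^2)f}\ge\Big(1-\sum_j\delta_jC_j\Big)\kappa\Phi_0'R'>0 .
\]
By Eq.~(\ref{W}), the action that Result~\ref{r1} assigns to $\Phi$ has $M>0$ and $c_s^2<1$. This completes the proof of the main result.

\begin{result}\label{r2}
Let $R'\ne0$ and let the expansion be future null complete. The following are equivalent:
\begin{itemize}
\item[(i)] a healthy action realises $h$ along the entire history;
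\item[(ii)] a ghost-free action does so;
\item[(iii)] condition (P) holds.
\end{itemize}
They all fail if $\rho_m<\infty$. They all hold if $\rho_m=\infty$ and either $h'>0$ or $R'>0$.
\end{result}

In particular, when the curvature decreases with the expansion, a healthy action exists exactly when $h$ has no zero at a positive density.

\section{Recovering General Relativity}

The action just constructed may have a very small $f_2$. We now give a second construction, for $\rho_m=\infty$, $h'>0$ and $R'\ne0$, which has a GR limit. Choose a smooth function $\lambda(\rho)$, not identical to $h''/h'$, such that
\begin{equation}\label{lambda}
0\le\mu\lambda\le1-c_0^2,\qquad R'\left(\lambda-\frac{h''}{h'}\right)\ge0 .
\end{equation}
Set $f=\exp\int\lambda\,d\rho$ and $\psi=f/h'$, and suppose that $\psi$ is bounded. It is nonconstant and obeys $\psi'R'\ge0$. Equation~(\ref{schr}) reads
\begin{equation}\label{avg}
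\Phi_{\sigma\sigma}=q(\Phi-\psi),\qquad q>0 .
\end{equation}

On a compact interval, this has a unique solution with $\Phi_\sigma=0$ at both ends. Evaluating Eq.~(\ref{avg}) at the extrema of $\Phi$ gives $\inf\psi\le\Phi\le\sup\psi$. The slope $y=\Phi_\sigma$ obeys
\[
(y_\sigma/q)_\sigma-y=-\psi_\sigma ,
\]
so the maximum principle shows that $\Phi$ is monotonic in the same sense as $\psi$.

Now let the interval exhaust the history. The solutions are uniformly bounded, so a subsequence converges to a global solution with the same properties. By the strong maximum principle, its slope never vanishes, since $\psi$ is not constant. Thus $\Phi>0$ and $\Phi'R'>0$. Equation~(\ref{W}) gives $W>f'\ge0$ and $c_s^2\le c_0^2+\mu\lambda\le1$, so the action is healthy.

To find the limit of $\Phi$, use $N=\ln a$ and $\epsilon=-\dot H/H^2=3\mu h'/2h$. Equation~(\ref{avg}) becomes
\begin{equation}\label{N}
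\Phi_{NN}-(1+\epsilon)\Phi_N=2\epsilon(\Phi-\psi).
\end{equation}
Consider an end of the history at which $h/\rho$, $h'$ and $f$ tend to $1$. There $\epsilon$ lies between two positive constants, and $\Phi_N$ is integrable because $\Phi$ is monotonic and bounded. If $\Phi-\psi$ had a nonzero limit, integrating Eq.~(\ref{N}) would make $\Phi_N$ diverge. Hence $\Phi\to1$, and integration over unit intervals gives $\Phi_N\to0$. Equation~(\ref{fried}) reads $\kappa(\varphi-\Phi R)=f\rho-h(\Phi+\Phi_N)$, so that
\begin{equation}\label{GR}
\Phi\to1,\qquad f_2\to1,\qquad f_1=R+o(\rho/\kappa).
\end{equation}

It remains to choose $\lambda$. From Eq.~(\ref{R}),
\begin{equation}
\kappa R'=\frac{3h'}{2}\left(\frac13-c_0^2-\frac{\mu h''}{h'}\right).
\end{equation}
If $R'>0$, then $\mu h''/h'<1/3-c_0^2$. Any smooth $\lambda$ slightly above $\max(0,h''/h')$ then satisfies Eq.~(\ref{lambda}), and the excess can be given an integral below any $\delta>0$. If $h'\to1$ and $|h''/h'|$ is integrable at infinity, the increasing functions $f$ and $\psi$ can be normalised to tend to $1$ there. If instead $R'<0$ and $c_0^2\le1/3$, then $h''>0$ and one may take $\lambda=0$.

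\begin{result}\label{r3}
Let $h>0$ and $h'>0$ on $(0,\infty)$.

(a) Suppose that $R'>0$, that $h'\to1$ at high density, and that $|h''/h'|$ is integrable there. Then $h$ is realised at all densities by a healthy action obeying Eq.~(\ref{GR}) as $\rho\to\infty$. If $V=\int_0^\infty|h''/h'|\,d\rho$ is finite, then for any $\delta>0$ one can also keep $\Phi$ and $f_2$ in $[e^{-V-\delta},1]$.

(b) Suppose that $R'<0$, that $c_0^2\le1/3$, and that $h\to0$ and $h'\to1$ at low density. Then $h$ is realised at all densities by a healthy action with $f_2=1$ obeying Eq.~(\ref{GR}) as $\rho\to0$.
\end{result}

\section{Turning points of the curvature}

Suppose now that $R'$ has a simple zero at $\rho_*$, where $R=R_*$. Then $R=R_*\pm s^2$ for a smooth coordinate $s(\rho)$. We work on any interval $|s|<s_1$ where this holds and $h>0$. Each value of $R$ other than $R_*$ is reached at the two densities $\rho_\pm(s)=\rho(\pm s)$, so $\Phi$ is no longer free.

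For a realisation, $\Phi_\pm(s)=\Phi(\pm s)$ must equal $F_1-F_2\rho_\pm/\kappa$. Solving for the $F_i$ gives
\begin{equation}\label{fold}
\begin{split}
\frac{df}{ds}&=-\kappa e\,(\Phi_+-\Phi_-),\\
\frac{d\varphi}{ds}&=e\,(\rho_+\Phi_--\rho_-\Phi_+),
\end{split}
\end{equation}
where $e=(dR/ds)/(\rho_+-\rho_-)$ is even and smooth, even at $s=0$. Equation~(\ref{f1}), evaluated at $\rho_\pm$, expresses $d\Phi_\pm/ds$ linearly in $\Phi_\pm$, $f$ and $\varphi$. Together these form a regular linear system of four first-order equations. Its initial data are subject only to $\Phi_+(0)=\Phi_-(0)$.

Conversely, this system is invariant under $s\to-s$, $\Phi_+\leftrightarrow\Phi_-$. A solution with such data therefore has $\Phi_-(s)=\Phi_+(-s)$, with $f$ and $\varphi$ even. A smooth even function is a smooth function of $s^2$ \cite{Whitney}, so $\varphi$ and $f$ define smooth functions $f_1(R)$ and $f_2(R)$. Equations~(\ref{fold}) give $\Phi=F_1-F_2\rho/\kappa$, and Eq.~(\ref{identity}) then gives $E=0$.

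\begin{result}\label{r4}
The smooth actions that realise $h$ on $|s|<s_1$ form a three-dimensional vector space. The values of $f_1$, $f_2$ and $\Phi$ at the turning point can be chosen freely, and they determine the action.
\end{result}

A constant $f_2$ would force $\Phi_+\equiv\Phi_-$ and overdetermine the system. This is the obstruction met in $f(R)$ gravity \cite{CHL}, and the NMC removes it.

\section{Application: Dark energy}

Result~\ref{r3}(a) covers histories that neither $f(R)$ gravity nor the relaxed regime can realise healthily with a GR limit. Take dust, write $x=\rho/\rho_c$, and let
\begin{equation}
h=\rho+2\kappa\Lambda+\frac{b\,\rho_c}{1+x^2},\qquad \Lambda>0 .
\end{equation}
This describes a dark energy density that grows between two constant values. For small $b>0$, one has $0<h'\le1$ and $R'>0$. Result~\ref{r3}(a) gives a healthy action with $\Phi$ and $f_2$ within $O(b)$ of $1$.

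The relaxed regime has $W=h''$, which is negative at small $x$, so it is unstable. A stable action with $f_2=1$ and $\Phi\to1$ at high density would need $\Phi_\sigma<0$, and thus $\Phi<1\le\psi$. By Eq.~(\ref{avg}), $\Phi$ would be concave as well as decreasing, and would become negative. Both the NMC and a varying $\Phi$ are therefore required.

Result~\ref{r2} also applies when $h'<0$. Let $H\propto a^{-\epsilon}$ with a constant $\epsilon\in[-1,0)$. The solutions of $\cA z=0$ are spanned by powers $a^r$ with
\[
r^2-(1+\epsilon)r-2\epsilon=0 ,
\]
with a logarithm at a double root. Condition (P) requires distinct real roots, {\it i.e.} $\epsilon>2\sqrt6-5$. In this range, a healthy action thus exists exactly when the effective equation of state parameter $-1+2\epsilon/3$ exceeds $(4\sqrt6-13)/3\approx-1.067$. The analogous analysis of phantom expansion in scalar-tensor theories is found in Ref.~\cite{GPRS}.

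\section{Application: Quadratic form}

The equation $h=\rho(1\pm x)$, with $x=\rho/\rho_c$, is the central example of Ref.~\cite{BP}. The lower sign arises in Loop Quantum Cosmology \cite{LQC} and the upper one in braneworlds \cite{brane}.

\subsection{Loop Quantum Cosmology}

Equation~(\ref{Y}) shows that a ghost appears somewhere along a bouncing history. For constant $\omega$ it can be located, whether or not $R$ is monotonic. Let $z=\frac32(1+\omega)+\ln x$. Equation~(\ref{f2}) gives
\begin{equation}
\cD z=(1-2x)\ln x-(1-x)\le0
\end{equation}
for $0<x\le1$. The inequality is evident for $x\le1/2$, and follows from $-\ln x\le(1-x)/x$ otherwise. Hence $\cA z=\mu\,\cD z/2\kappa a^2\le0$.

Let $J$ be the interval of $\sigma$ around the bounce on which $z\ge0$. If $\Phi>0$ and $f>0$ on $J$, then
\[
0<\int_J(z\,\cA\Phi-\Phi\,\cA z)\,d\sigma=\big[\Phi z_\sigma\big]_{\partial J}<0 ,
\]
which is impossible.

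\begin{result}\label{r5}
For constant $\omega$, every action that realises $h=\rho(1-\rho/\rho_c)$ through the bounce has $\Phi\le0$ or $f_2\le0$ at some density $\rho\ge e^{-3(1+\omega)/2}\rho_c$.
\end{result}

Changing $h$ at low density therefore cannot help. Palatini \cite{OS,ORG} and cuscuton \cite{AG} realisations lie outside the class (\ref{action}) and are not affected.

\subsection{Braneworld with radiation}

For the upper sign and $\omega=1/3$, one has $\kappa R=-2\rho^2/\rho_c$. Result~\ref{r3}(b) provides a healthy action at all densities, with $f_2=1$. As $R\to0$, it has $f_1\to0$ and $F_1=\Phi\to1$, so $f_1/R\to1$. The form $f_1=R/2$, which led Ref.~\cite{BP} to discard radiation, is a consequence of keeping $\Phi$ constant.

\subsection{Braneworld with dust}

Set $\kappa=\rho_c=1$ and $\bar x=1/2-x$, and let a bar denote evaluation at $\bar x$. Then $R=x\bar x$ and $R'=\bar x-x$. The curvature peaks at $x=1/4$, vanishes again at $x=1/2$, and is negative beyond. An action valid at all densities must thus be smooth at $R=0$, and its $\Phi$ is smooth down to $x=0$.

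With $y=\Phi'$, Eq.~(\ref{f2}) gives
\begin{equation}\label{fb}
f=(1+2x)\Phi-\left(\tfrac{11}2x+7x^2\right)y-3x^2(1+x)y' .
\end{equation}
Hence $f'=2\Phi-\cB_1y$, where
\[
\cB_1=3x^2(1+x)\partial_x^2+\left(\tfrac{23}2x+16x^2\right)\partial_x+\tfrac92+12x .
\]
On $[0,1/2]$, the first of Eqs.~(\ref{fold}) reads $f'=\Phi-\bar\Phi$, that is,
\begin{equation}\label{B1}
\cB_1y=\Phi+\bar\Phi .
\end{equation}

{\it Existence and uniqueness.} Writing Eq.~(\ref{B1}) as
\[
\begin{split}
&\left[x^{11/6}(1+x)^{3/2}(xy)'\right]'\\
&\qquad=\tfrac13x^{5/6}(1+x)^{1/2}\left[(1-2x)y+\Phi+\bar\Phi\right]
\end{split}
\]
and integrating twice from $x=0$, one obtains
\begin{equation}\label{fixed}
y=K\left[2\Phi(0)+(1-2x)y+\int_0^xy+\int_0^{\bar x}y\right],
\end{equation}
where
\[
K[G](x)=\frac13\int_0^1\!\!\int_0^1\frac{r^{5/6}(1+xsr)^{1/2}}{(1+xs)^{3/2}}\,G(xsr)\,dr\,ds .
\]
On $[0,1/2]$, the operator $K$ is positive, with supremum norm at most $2/11$. The right side of Eq.~(\ref{fixed}) is then a contraction with constant $(2/11)(3/2)=3/11$. Its fixed point is unique and proportional to $\Phi(0)$, which we set to $1$. Iteration gives $y>0$, and $\|y\|\le4/11+3\|y\|/11$ gives $y\le1/2$.

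The map is also a contraction on bounded holomorphic functions in the disc $|x-1/4|<3/10$. There the kernel, without its factor $r^{5/6}$, has modulus below $3/2$, and $|1-2x|+|x|+|\bar x|\le11/5$. The constant is thus at most $3/5$, and $\Phi$ is holomorphic in the disc.

Both $f'=\Phi-\bar\Phi$ and $\varphi'=\Phi R'+xf'=\bar x\Phi-x\bar\Phi$ are odd under $x\leftrightarrow\bar x$. So $f$ and $\varphi$ are analytic functions of $R=1/16-(x-1/4)^2$ on a neighbourhood of $[0,1/16]$. Evaluating at $x=0$ gives $f_1=0$, $F_1=1$ and $f_2=1$ at $R=0$. On $[0,1/2]$ one has $\Phi\ge1$, while $|f'|\le|\bar x-x|/2$ gives $f\ge31/32$. The action is ghost-free on this range.

{\it A comparison principle.} Let $\cB=A_2\partial_x^2+A_1\partial_x+A_0$, with $A_2>0$ for $x>0$, $A_2(0)=A_1(0)=0$ and $A_0(0)>0$. Suppose that $\cB m\le0$ on $(0,X]$, where $m>0$ and $1/m$ is a polynomial vanishing at $0$. Then any smooth $z$ with $\cB z>0$ on $[0,X]$ is positive there.

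Indeed, $z(0)>0$, so $\zeta=z/m$ is positive and increasing for small $x>0$. At a first zero of $\zeta'$, one would have $\cB z=mA_2\zeta''+\zeta\,\cB m\le0$, a contradiction.

{\it Stability across the turning point.} On $(0,1/2]$,
\[
\cB_1\frac1x=\frac{2x-1}{x}\le0,\qquad
\cB_1\frac1{1+x}=\frac{\frac92+5x+2x^2}{(1+x)^2}\le\frac92 .
\]
Since $\Phi+\bar\Phi>2$, the comparison principle gives $y>4/[9(1+x)]$. Now set $k=-\Phi''$. Differentiating Eq.~(\ref{B1}) yields
\[
\cB_2k=11y+\bar y>\frac{44}{9(1+x)}+\frac8{27}>\frac5{1+x},
\]
where
\[
\cB_2=3x^2(1+x)\partial_x^2+\left(\tfrac{35}2x+25x^2\right)\partial_x+16+44x .
\]
This operator obeys
\begin{align*}
\cB_2\frac1{x^2(1+x)^2}&=\frac{4x^2-1}{x^2(1+x)^3}\le0,\\
\cB_2\frac1{(1+x)^2}&=\frac{16+25x+12x^2}{(1+x)^3}\le\frac{16}{1+x},
\end{align*}
so that $k>5/[16(1+x)^2]$.

One has $F_2=-(\bar\Phi-\Phi)/(\bar x-x)$, whence $|F_2|\le1/2$. By Taylor's theorem,
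\[
M=\frac{y+F_2}{R'}=\frac{k(\xi)}2>0
\]
for some $\xi$ between $x$ and $\bar x$. The action is thus stable on $[0,1/2]$. For $x\le1/3$ one has $x(1+\xi)^2\le16/27$, and Eq.~(\ref{cs}) gives
\[
c_s^2\le\frac{256}{155}\,x(1+\xi)^2\le\frac{4096}{4185}<1 .
\]

{\it Stable extension.} In terms of $W=f'+R'y$, the relation $f'=2\Phi-\cB_1y$ reads
\begin{equation}\label{B3}
\cB_3y=2\Phi-W,\qquad \cB_3=\cB_1-R' .
\end{equation}
One finds $\cB_3x^{-2}=-x^{-2}$ for all $x>0$. On $[0,1/2]$, the function $W=R'(y+F_2)$ lies in $[0,1/4]$, and $W(1/2)>0$. Extend it smoothly, with $0<W<1$ for $x>1/2$, and continue $\Phi$ by the linear Eq.~(\ref{B3}).

If $y$ had a first zero $X$, then $\Phi\ge1$ and $\cB_3y>0$ on $[0,X]$, contradicting the comparison principle. So $y>0$ everywhere, and $f'=W-R'y>0$ for $x>1/2$. Result~\ref{r1} now gives a smooth extension of the action to all $R<0$, with $\Phi$, $f_2$ and $M$ positive.

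{\it No causal extension.} Suppose that some extension is healthy. For $x\ge1/2$ one has $|R'|\ge x$, and Eq.~(\ref{W}) requires
\[
W=f'-|R'|y\ge\frac{xf'^2}{f} .
\]
As long as $y>0$, this forces $0<xf'<f$. Since $f(1/2)=1$, it follows that $f\le2x$. The function $\eta=xy$ then obeys
\begin{equation}\label{eta}
\eta\le f'-\frac{xf'^2}{f}\le\frac{f}{4x}\le\frac12 .
\end{equation}
On the other hand, Eq.~(\ref{fb}) reads
\[
3(1+x)x\eta'+\left(\tfrac52+4x\right)\eta=(1+2x)\Phi-f ,
\]
and its right side is at least $(1+2x)(\Phi-1)$. Therefore
\[
x\eta'\ge\tfrac13(\Phi-1)-\tfrac43\eta .
\]
As $\Phi>1$, $\eta$ cannot reach zero, so these bounds hold for all $x\ge1/2$. The positive function $Z=\eta+\frac32(\Phi-1)$ satisfies $xZ'\ge Z/6$, and grows at least as $x^{1/6}$. But Eq.~(\ref{eta}) gives $Z=O(\ln x)$, a contradiction.

\begin{result}\label{r6}
For dust, $h=\rho(1+\rho/\rho_c)$ is realised at all densities by a smooth, stable action. Up to an overall factor, every realisation at all densities agrees with it on $0\le R\le\rho_c/16\kappa$. On this range it is analytic, with $f_1=R+O(R^2)$ and $f_2=1+O(R)$. It is healthy for $\rho\le\rho_c/3$, which includes the turning point. No realisation is healthy at all densities.
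\end{result}

Since $h'>0$ in this example, the monotonicity of $R$ cannot be dropped from Result~\ref{r2}.

\section{Discussion and Outlook}

The two methods of Ref.~\cite{BP} are special cases of one exact solution, which requires no change to the Palatini formalism. When the curvature is monotonic, every Friedmann equation comes from infinitely many actions, and the real restriction is their stability. For a future null complete expansion, this restriction is exactly condition (P). Once ghosts can be avoided, gradient and Dolgov-Kawasaki instabilities and superluminal sound can be avoided too.

A turning point of the curvature reduces the free function to three constants, and causality can then be an independent obstruction. The quadratic equation displays all three possibilities. The braneworld with radiation is healthy, the braneworld with dust is stable but eventually superluminal, and the loop bounce has a ghost.

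The scope of these statements should be kept in mind. The stability results are for a single barotropic fluid with $\cL=-\rho$, and the action depends on its equation of state, as it does in Ref.~\cite{BP}. The conditions of section II are local. They do not imply that the prescribed history is an attractor, or that the action passes tests from structure formation and the Solar System. Those requirements would further constrain $\Phi(\rho)$, and Result~\ref{r1} gives the complete set of actions on which to impose them. Histories with several turning points of the curvature remain to be classified.

\end{document}
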